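\documentclass[12pt]{amsart}

\usepackage[margin=3.0cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Aut}{\mathrm{Aut}}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P^2}
\newcommand{\CPCPB}{\mathbb{C}P^2 \# \overline{\mathbb{C}P^2}}
\newcommand{\fix}{\mbox{ fix }}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}

\title[Loops of circles and the stable mapping class group]{Loops of circles and the stable mapping class group of simply connected 4-manifolds}
\author{Claude}
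\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Giansiracusa proved that the mapping class group of a simply connected
4--manifold bounded by 3--spheres, stabilized by $\CPCPB$, is the group
$O_{\infty,\infty}(\Z)$ of stable automorphisms of the intersection form.
We give a simpler proof. It rests on one general position fact: a loop of
framed circles in a simply connected non-spin 4--manifold is determined by
the homology class that it sweeps out. This fact makes Quinn's stable
isotopy theorem, the light bulb theorem and the Hatcher--Wagoner removal of
handle slides unnecessary. It also provides the diffeomorphisms needed for
surjectivity.
\end{abstract}

\maketitle

\section{Introduction}

A diffeomorphism of a smooth simply connected oriented 4--manifold $M$ acts
on the intersection form $Q_M$, and this defines a homomorphism
\[
\Gamma(M) := \pi_0 \Diff(M \fix \partial M) \longrightarrow \Aut(Q_M).
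\]
Gauge theory shows that it can be far from an isomorphism; see for instance
\cite{Ruberman}. The main theorem of \cite{Giansiracusa} says that it
becomes one after repeated connected sum with $\CPCPB$.

The hard part is injectivity. The existing proofs reduce it to a problem
about moving 2--spheres in a 4--manifold, which they solve with Whitney
discs or with the light bulb theorem. Here we move only circles, for which
general position is enough. We find that a diffeomorphism built from
successive isotopies of surgery circles is determined by its action on
homology. This lets us check relations among handle slides by multiplying
matrices, so the slides never have to be removed geometrically.

\section{Overview and statement of results}

Let $M$ be a smooth compact oriented simply connected 4--manifold whose
boundary is a nonempty union of standard 3--spheres. Write $X$ for $\CPCPB$
with two open discs removed, and $MX^j$ for the result of attaching a chain
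of $j$ copies of $X$ to a chosen boundary sphere. Extending by the identity,
we form
\[
\Gamma_\infty(M) = \colim_j \Gamma(MX^j), \qquad
\Aut_\infty(Q_M) = \colim_j \Aut(Q_{MX^j}).
\]

\begin{theorem}[\cite{Giansiracusa}]\label{main}
The natural map $\Gamma_\infty(M) \to \Aut_\infty(Q_M)$ is an isomorphism,
and a choice of basis identifies both groups with
$O_{\infty,\infty}(\Z) = \colim_k O_{k,k}(\Z)$. In particular they depend
neither on $M$ nor on its number of boundary components.
\end{theorem}

Put $S = S^2\times S^2$. We call a homology class \emph{even} if its square
is even, and we call a 4--manifold \emph{odd} if it is simply connected and
has a class which is not even. Theorem \ref{main} will follow from two
statements about closed manifolds, both of which we prove.

\begin{theorem}\label{injective}
Let $N$ be closed and odd. If $f \in \Gamma(N)$ acts trivially on $H_2(N)$,
then $f\#1$ is trivial in $\Gamma(N\# kS)$ for large $k$.
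\end{theorem}

\begin{theorem}\label{surjective}
Let $N = N'\#\CP$, where $N'$ is closed and simply connected and $Q_{N'}$
is diagonalizable. Then $\Gamma(N\#2S) \to \Aut(Q_{N\#2S})$ is surjective.
\end{theorem}

Theorem \ref{surjective} is a case of a theorem of Wall \cite{Wall}.
Giansiracusa obtains Theorem \ref{injective} from Kreck's result
\cite{Kreck} that $f$ is pseudo-isotopic to the identity and Quinn's result
\cite{Quinn} that pseudo-isotopy implies stable isotopy. The extensions to
other boundaries by Saeki \cite{Saeki} and Orson--Powell \cite{OP} also
depend on Quinn's theorem, whose proof was corrected in \cite{GGHKP}. The
shortest earlier proof of the required form of that theorem known to us is
Gabai's \cite[Theorem 2.5]{Gabai}. Both proofs have three stages.
\begin{enumerate}
\item Trade handles to get a path of handle decompositions of $N\times I$
with handles of index 2 and 3 only.
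\item Deform this path to one without handle slides, using the
$\mathrm{Wh}_2$ theory of Hatcher and Wagoner \cite[Chapter VI]{HW}.
\item Deal with the resulting family of 2--spheres. Quinn modifies Whitney
discs, while Gabai uses the light bulb theorem \cite{Lightbulb} and Cerf's
uniqueness of death.
\end{enumerate}
We keep stage (1) and drop the other two. The path from stage (1) shows
directly that $f\#1 = \beta\alpha$, where $\alpha$ comes from moving
2--handles and $\beta$ from moving 3--handles. We then show that such a
product is trivial as soon as it is trivial on homology. Unlike Quinn, we
do not trivialize the pseudo-isotopy itself, since Theorem \ref{main} does
not require it.

Besides basic differential topology, we quote five classical results. They
are handle trading (Theorem \ref{trading}), the presentation of $SL_k(\Z)$
(Theorem \ref{presentation}), Barden's classification of 5--manifolds
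(Theorem \ref{barden}), the $h$--cobordism theorem in dimension 6, and the
diagonalizability of odd indefinite unimodular forms
\cite[Chapter II]{MH}. None of them concerns isotopies of surfaces in a
4--manifold.

Several ingredients are not new. Building diffeomorphisms from isotopies of
a circle is Wall's idea \cite{Wall}. Computations such as Lemma
\ref{circles} go back to Dax \cite{Dax}; see \cite{AS,BG} and, for framed
circles, \cite{Kosanovic}. Kosanovi\'c and Teichner \cite{KT} used loops of
arcs to reprove light bulb theorems. Reading a diffeomorphism off the middle
level of a one-parameter family follows Gay \cite{Gay} and Gabai
\cite{Gabai}, and treating handle slides through relations in $GL_k(\Z)$
goes back to Cerf \cite{Cerf}. Our slides are barbell maps in the sense of
\cite{BG}. Barbell maps and lifts of orthogonal groups are also the subject
of recent preprints of Liu \cite{Liu1,Liu2}, and we claim no priority for
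the lift of $GL_k(\Z)$ in Lemma \ref{levi}. Our contribution is to
recognize that Proposition \ref{triangular}, together with one symmetry of
order three, can replace stages (2) and (3).

\subsection*{Organization of the paper}
Section \ref{circle-section} contains the general position arguments.
Section \ref{tower-section} uses them to analyze the diffeomorphisms that
come from moving handles. Theorem \ref{injective} is proved in section
\ref{injective-section}, and Theorems \ref{surjective} and \ref{main} in
section \ref{stable-section}.

\section{Dehn twists and loops of circles}\label{circle-section}

All manifolds are smooth and oriented. Diffeomorphisms and codimension zero
embeddings preserve orientation, apart from the reflections of individual
factors mentioned below. We use the same letter for a diffeomorphism and its
isotopy class. Removing discs or circles from an odd manifold, or performing
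surgery on a circle, leaves it odd. The first lemma is well known; compare
\cite[Corollary A.5]{OP}.

\begin{lemma}\label{discs}
If $N$ is odd then the space of embeddings of $n$ disjoint 4--discs in the
interior of $N$ is simply connected.
\end{lemma}
\begin{proof}
For $n=1$ this space is homotopy equivalent to the oriented frame bundle.
In the homotopy sequence of that bundle the map
$H_2(N) = \pi_2 N \to \pi_1 SO(4)$ is $w_2$, which is onto. The general
case follows by induction, using the fibration that forgets one disc.
\end{proof}

Restricting diffeomorphisms to discs is a fibration, so the lemma has three
consequences.

First, filling in a boundary sphere of a compact odd manifold does not
change its mapping class group. In particular, Dehn twists around its
boundary spheres are trivial.

Second, let $N$ be closed and odd and let $P$ be closed and simply
connected. Then diffeomorphisms $g$ of $N$ and $h$ of $P$ have a connected
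sum $g\#h$, which is well defined on isotopy classes and compatible with
composition. Indeed, the only ambiguity is a Dehn twist around the
connecting sphere, and this is trivial on the $N$ side.

Third, there is a homomorphism $\Sigma_k \to \Gamma(N\#kS)$, obtained from
isotopies of $N$ that permute the $k$ discs used to form the sum.

\medskip

A \emph{framed circle} is an embedding $c : S^1\times D^3 \to N$. Surgery
replaces its image by $D^2\times S^2$, and we write $N_c$ for the result.
If $a$ is the class of the belt sphere $0\times S^2$, then
$H_2(N) = a^\perp/a$ for simply connected $N$. A diffeomorphism
$h : N\to N'$ \emph{carries} $c$ to $c'$ if $hc = c'\rho$ for some
$\rho\in O(2)\times O(3)$. It then \emph{induces} a diffeomorphism
$N_c \to N'_{c'}$.

Surgery on $S^1\times D^3 \subset \partial(D^2\times D^3) = S^4$ gives $S$.
Regarding a disc in $N$ as the complement of a small ball in $S^4$, we get
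a \emph{standard circle} $\gamma$ with $N_\gamma = N\#S$. Here
$a = [\mathrm{pt}\times S^2]$, and we put $b = [S^2\times\mathrm{pt}]$,
oriented so that $a\cdot b = 1$. Let $\iota \in \Gamma(S)$ exchange the two
factors and let $\epsilon\in\Gamma(S)$ reflect both. These are commuting
involutions, and $\epsilon$ is induced by a rotation of $S^4$ that carries
the circle to itself.

A loop of circles in $N$ sweeps out a torus. We call the homology class of
this torus the \emph{class} of the loop.

\begin{lemma}\label{circles}
Let $N$ be odd, and not necessarily compact. The space of framed circles in
$N$ is connected, and taking classes identifies its fundamental group with
the group of even classes in $H_2(N)$.
\end{lemma}
\begin{proof}
We begin with unframed circles. The free loop space of $N$ is connected and
has fundamental group $\pi_2 N = H_2(N)$. In a family of maps $S^1\to N$,
double points occur in codimension 2 and zeros of the derivative in
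codimension 3. So $\Emb(S^1,N)$ is connected and its fundamental group maps
onto $H_2(N)$. The kernel is normally generated by meridians of the stratum
of immersions having one double point, with distinct tangent lines there.

This stratum is connected. Any two of its members can be made to agree near
the double point. The remaining arcs are then homotopic because
$\pi_1N=0$, and hence isotopic by general position. It therefore suffices
to contract a single meridian. Take an even cutoff function
$\chi:\mathbb{R}\to[0,1]$ which equals 1 on $[-2,2]$, and consider the arcs
\[
s \longmapsto (s^2, s^3, 0, 0) + s\chi(s)\,(0,u_1,u_2,u_3),
\qquad u \in S^2,
\]
all closed up in the same way in a chart $\mathbb{R}^4$. They are embedded
except when $u=(-1,0,0)$, where the family crosses the stratum transversely.
The complement in $S^2$ of a small disc about that point contracts a
meridian. Thus $\pi_1\Emb(S^1,N) = H_2(N)$.

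Forgetting the framing is a fibration whose fibre is equivalent to
$\mathrm{Map}(S^1,SO(3))$. The fibre has two components, and the connecting
map $H_2(N)\to\Z/2$ evaluates $w_2$ on the swept torus. This map is onto
and its kernel consists of the even classes. Finally, $\pi_1$ of the fibre
is generated by a full rotation of $D^3$. For a standard circle this
rotation extends to a loop of embeddings of the surrounding 4--disc, so it
is null-homotopic by Lemma \ref{discs}.
\end{proof}

For $u\cdot u = 0$ and an even class $x$ orthogonal to $u$, the Eichler
transvection is the isometry
\[
E(u,x)\,y = y + (y\cdot u)x - (y\cdot x)u
 - \tfrac12 (x\cdot x)(y\cdot u)u .
\]

\begin{proposition}\label{one-surgery}
Let $c$ be a framed circle in a closed odd manifold $N$. Consider the
elements of $\Gamma(N_c)$ induced by diffeomorphisms of $N$ that are
isotopic to the identity and carry $c$ to itself. They form a group which
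acts faithfully on $H_2(N_c)$. If $c$ is standard then, for each even
$x\in H_2(N)$, this group contains an element $\tau(x)$ acting by $E(a,x)$.
\end{proposition}
\begin{proof}
By Lemma \ref{circles} we may take $c$ to be standard. Suppose that $h$
induces such an element $g$, and that $g_*a=a$. Then the reparametrization
$\rho$ lies in $SO(2)\times SO(3)$, so we may assume that $hc=c$. An
isotopy from the identity to $h$ now moves $c$ around a loop, of class $x$
say. By isotopy extension, every loop arises in this way.

The class $b$ is represented by a disc in $D^2\times S^2$, which $g$ fixes,
together with a disc $\Delta$ outside it. The cycle $h(\Delta)-\Delta$ is
homologous in $N$ to the track of $\partial\Delta$. So, with the torus
suitably oriented, $g_*b \equiv b+x$ modulo $a$. As $g_*$ is an isometry
which fixes $a$ and is the identity on $a^\perp/a$, it equals $E(a,x)$.
Lemma \ref{circles} shows that every even $x$ occurs.

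If $g_*=1$ then $x=0$, and the loop is contractible by the same lemma.
Lifting a contraction to $\Diff(N)$ gives an isotopy from $h$ to the
identity that fixes $c$. Hence $g=1$.
\end{proof}

If an odd open subset $U \subset N$ contains $c$, and $x$ comes from
$H_2(U)$, then Lemma \ref{circles} applies to $U$. The loop and the isotopy
defining $\tau(x)$ can then be chosen inside $U$.

\section{Towers of surgeries and handle slides}\label{tower-section}

Fix a closed odd manifold $N$. We now iterate Proposition
\ref{one-surgery}.

\begin{definition}
A \emph{tower} of height $k$ is a sequence $N=N_0, N_1,\dots,N_k$ in which
$N_i$ is the surgery on a framed circle $c_i$ in $N_{i-1}$. Given two
towers, we define \emph{triangular} isotopy classes of diffeomorphisms
$N_k\to N'_k$ by induction. For $k=0$ only the identity is triangular. For
$k>0$ a class is triangular if it is induced by a diffeomorphism
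$N_{k-1}\to N'_{k-1}$ which lies in a triangular class and carries $c_k$ to
$c'_k$.
\end{definition}

Composites and inverses of triangular classes are triangular.

\begin{proposition}\label{triangular}
Between any two towers of the same height there is a triangular class. It
is determined by the map that it induces on $H_2$.
\end{proposition}
\begin{proof}
Existence follows by induction from the connectedness in Lemma
\ref{circles}. For uniqueness, let $g$ be a triangular class from a tower
to itself with $g_*=1$. It is induced by a triangular $h$, which acts
trivially on $H_2(N_{k-1}) = a^\perp/a$. By induction $h$ is isotopic to
the identity, so $g=1$ by Proposition \ref{one-surgery}.
\end{proof}

Choose standard circles $\gamma_1,\dots,\gamma_k$ in disjoint discs of $N$.
Surgery on all of them gives $N\#kS$. We use subscripts for the summands
$S_i$ and for their $a_i$, $b_i$, $\epsilon_i$, $\iota_i$, and from now on
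$\iota = \iota_1\cdots\iota_k$. Write
\[
H_2(N\#kS) = H\oplus L\oplus L', \qquad H = H_2(N),\quad
L = \langle a_1,\dots,a_k\rangle,\quad L' = \langle b_1,\dots,b_k\rangle .
\]
Each ordering of the circles gives a tower with top $N\#kS$. The natural
ordering gives the \emph{standard tower}, and we let
$\cU\subset\Gamma(N\#kS)$ be its group of triangular classes. The other
orderings give the conjugates of $\cU$ under $\Sigma_k$. Define
\[
\cA = \langle \cU, \Sigma_k\rangle, \qquad \cB = \iota\cA\iota .
\]
By induction on $k$, an element of $\cU$ acts trivially on $L^\perp/L = H$
and sends $a_j$ to $\pm a_j$ plus a combination of the $a_i$ with $i>j$.
The goal of this section is the following.

\begin{proposition}\label{product}
Let $k\geq 3$, $\alpha\in\cA$ and $\beta\in\cB$. If $\beta\alpha$ acts
trivially on $H_2$, then $\beta\alpha=1$.
\end{proposition}

For an even class $x$ orthogonal to $S_i$, let $\tau_i(x)$ be the element
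given by Proposition \ref{one-surgery} when $\gamma_i$ is surgered last.
Conjugating the defining isotopy shows that
$\iota_j\tau_i(x)\iota_j = \tau_i(\iota_{j*}x)$ for $j\neq i$, and that
$\pi\tau_i(x)\pi^{-1} = \tau_{\pi(i)}(\pi_*x)$ for $\pi\in\Sigma_k$. The
\emph{handle slides} are the elements
\[
s_{ij} = \tau_i(-b_j), \qquad i\neq j .
\]
The slide $s_{ij}$ acts on $L$ by the elementary matrix
$a_j\mapsto a_j+a_i$. We make three observations.
\begin{enumerate}
\item[$(i)$] \emph{The slide $s_{ij}$ is triangular for every ordering in
which $j$ precedes $i$.} Indeed, its loop can be chosen to avoid all
summands other than $S_j$.
\item[$(ii)$] \emph{If $x\in H\oplus L$ then $\tau_i(x)$ is triangular for
every ordering.} Indeed, its loop can be chosen in the complement of the
other belt spheres, which is the complement in $N$ of the other circles. So
$\tau_i(x)$ is induced by a diffeomorphism of $N$ that is isotopic to the
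identity and carries each circle to itself.
\item[$(iii)$] \emph{Each $\epsilon_i$ is triangular for every ordering,}
because it too is induced by such a diffeomorphism of $N$.
\end{enumerate}

Let $\cR\subset\cU$ be the subgroup acting trivially on $L$. Let
$\cL\subset\cA$ be generated by the $s_{ij}$, the $\epsilon_i$ and
$\Sigma_k$. Elements of $\cL$ fix $H$ and preserve $L$ and $L'$, so their
action on $H_2$ is determined by their action on $L$.

\begin{lemma}\label{radical}
The subgroup $\cR$ is normal in $\cA$, and $\cA = \cL\cR$. Moreover
$\iota\cL\iota = \cL$.
\end{lemma}
\begin{proof}
By $(ii)$, the elements $\tau_i(x)$ with $x\in H\oplus L$ lie in $\cR$. We
claim that they generate it. Suppose that $r\in\cR$ fixes $b_l$ for all
$l>i$. As $r$ is an isometry fixing $L$, we have
$r_*b_i = b_i + x - \frac12(x\cdot x)a_i$, with $x\in H\oplus L$ even and
orthogonal to $b_i,\dots,b_k$. So $\tau_i(x)^{-1}r$ fixes $b_i,\dots,b_k$.
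Continuing, we reach an element of $\cR$ that fixes $L'$. It acts trivially
on $H_2$, so it is the identity by Proposition \ref{triangular}. This
proves the claim.

It follows that $\Sigma_k$ normalizes $\cR$, as of course does $\cU$. The
triangular matrices by which $\cU$ acts on $L$ are all realized by products
of the $\epsilon_i$ and the $s_{ij}$ with $i>j$. Hence $\cU\subset\cL\cR$
and $\cA=\cL\cR$.

Finally, $\tau_i(-a_j)$ and $\tau_j(a_i)$ lie in $\cR$ and agree on $H_2$,
so they are equal. Therefore
\[
\iota s_{ij}\iota = \iota_i\,\tau_i(-a_j)\,\iota_i
 = \iota_i\,\tau_j(a_i)\,\iota_i = \tau_j(b_i) = s_{ji}^{-1}.
\]
Since $\iota$ commutes with $\Sigma_k$ and the $\epsilon_i$, it normalizes
$\cL$.
\end{proof}

It remains to identify $\cL$ with $GL_k(\Z)$.

\begin{theorem}[Nielsen, Magnus; see {\cite[Corollary 10.3]{Milnor}}]
\label{presentation}
For $k\geq3$ the group $SL_k(\Z)$ is presented by the elementary matrices
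$e_{ij}$ and the relations
\[
[e_{ij},e_{lm}]=1 \ \ (j\neq l,\ i\neq m), \qquad
[e_{ij},e_{jl}]=e_{il} \ \ (i\neq l), \qquad
(e_{12}e_{21}^{-1}e_{12})^4=1 .
\]
\end{theorem}

In each relation of the first two kinds, the corresponding slides are
triangular for a common ordering, by $(i)$. The relation holds on homology,
so it holds among the slides by Proposition \ref{triangular}. In the same
way $\epsilon_l s_{ij}\epsilon_l = s_{ij}^{\pm1}$, with the minus sign
exactly when $l\in\{i,j\}$. The $\epsilon_i$ are commuting involutions, and
conjugation by $\Sigma_k$ permutes the indices of the $\epsilon_i$ and the
$s_{ij}$. Just one further relation needs a geometric argument.

\begin{lemma}\label{theta}
Let $t=(1\,2)\in\Sigma_k$ and $w=t\epsilon_1$. Then
$s_{12}s_{21}^{-1}s_{12} = w$.
\end{lemma}
\begin{proof}
We may assume $k=2$. Choose disjoint round balls $B_0,B_1,B_2\subset S^3$
which are permuted by a group $\Sigma_3\subset SO(4)$ of rotations, and put
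\[
P_i = S^3 - \mathrm{int}(B_0\cup\dots\cup B_i), \qquad
T_i = \partial(D^2\times P_i).
\]
Then $T_0=S^4$, and for $i=1,2$ the manifold $T_i$ is the surgery on
$c_i = S^1\times B_i$ in $T_{i-1}$. So the $N\#T_i$ form a tower. We
identify it with the standard tower by an isotopy of $N$ taking $c_1,c_2$
to $\gamma_1,\gamma_2$. The action of $\Sigma_3$ on $T_2$ then gives a
homomorphism $\Sigma_3\to\Gamma(N\#2S)$. This action permutes the spheres
$0\times\partial B_i$, whose classes are $-a_1-a_2$, $a_1$ and $a_2$. Let
$\sigma_{12}$ and $\sigma_{01}$ be the images of the two indicated
transpositions.

The element $\sigma_{12}$ is induced by a rotation of $T_0$ that exchanges
$c_1$ and $c_2$. So it lies in $t\,\cU$. It acts on $L$ as $t$ does, and
hence $\sigma_{12}\in t\cR$.

The element $\sigma_{01}$ is induced by a diffeomorphism of $T_1$ that
carries $c_2$ to itself. Identify $P_1$ conformally with $I\times S^2$, so
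that $T_1 = \partial(D^2\times I)\times S^2 = S$. The diffeomorphism is
then a product of orientation-reversing isometries of the two factors. It
is therefore isotopic to $\epsilon$, which is triangular. So
$\sigma_{01}\in\cU$. It sends $a_1$ to $-a_1-a_2$ and fixes $a_2$, and
hence $\sigma_{01}\in s_{21}\epsilon_1\cR$.

Now $(\sigma_{12}\sigma_{01})^3=1$ and $\cR$ is normal, so
$(ts_{21}\epsilon_1)^3$ lies in $\cR\cap\cL$. This intersection acts
trivially on $H_2$, so it is trivial by Proposition \ref{triangular}.
Conjugation by $w$ exchanges $s_{12}$ and $s_{21}^{-1}$. Thus
\[
1 = (ts_{21}\epsilon_1)^3 = (ws_{21}^{-1})^3
  = s_{12}s_{21}^{-1}s_{12}\,w^3 ,
\]
and the lemma follows because $w^4=1$.
\end{proof}

\begin{lemma}\label{levi}
For $k\geq3$ the group $\cL$ acts faithfully on $L$.
\end{lemma}
\begin{proof}
By Lemma \ref{theta} and $w^4=1$, the slides satisfy all the relations of
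Theorem \ref{presentation}. So the subgroup $\cS$ that they generate maps
isomorphically onto $SL(L)$. It is normal in $\cL$ and contains $w$, so it
contains every conjugate $(i\,j)\epsilon_i$ of $w$. Hence
$\cL = \cS\cup\epsilon_1\cS$, and $\epsilon_1$ has determinant $-1$ on $L$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{product}]
By Lemma \ref{radical} we can write $\beta\alpha = r'\ell r$ with
$r'\in\iota\cR\iota$, $\ell\in\cL$ and $r\in\cR$. The element $r'$ acts
trivially on $L'$ and on $(L')^\perp/L'$. It also preserves $L$, because
$\ell r$ does. So it acts trivially on $H_2$, and $r'=1$ by Proposition
\ref{triangular}. Now $\ell$ acts trivially on $L$, so $\ell=1$ by Lemma
\ref{levi}. Finally $r=1$ by Proposition \ref{triangular}.
\end{proof}

\section{The proof of Theorem \ref{injective}}\label{injective-section}

Let $N$ be closed and odd, and let $f\in\Gamma(N)$ act trivially on
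$H_2(N)$. We first need Kreck's pseudo-isotopy \cite{Kreck}. There is a
short construction using an open book; open books are also used in this
setting by Saeki \cite{Saeki-open}.

\begin{theorem}[\cite{Barden}]\label{barden}
A closed simply connected smooth 5--manifold with torsion-free $H_2$ is a
connected sum of linear $S^3$--bundles over $S^2$.
\end{theorem}

\begin{lemma}\label{pseudo}
There is a diffeomorphism $F$ of $N\times I$ which is the identity on
$N\times0$ and $f$ on $N\times1$.
\end{lemma}
\begin{proof}
Arrange that $f$ fixes a disc $D$ pointwise. Let $T$ be the mapping torus
of $f$, and let $Y$ be the surgery on $S^1\times D\subset T$. Then $Y$ is
simply connected. Since $f_*=1$, the Wang sequence shows that the inclusion
of a fibre $N-\mathrm{int}\,D$ in $Y$ is an isomorphism on $H_2$. By
Theorem \ref{barden}, $Y$ bounds a boundary connected sum $Z_0$ of
$D^4$--bundles over $S^2$, and $H_2(Y)\to H_2(Z_0)$ is an isomorphism. So
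$N-\mathrm{int}\,D \to Z_0$ is a homotopy equivalence.

Undo the surgery by attaching a 4--handle to $Z_0$ along
$D^2\times\partial D$. This gives a 6--manifold $Z$ with $\partial Z=T$,
into which the fibre $N$ includes as a homotopy equivalence. Divide the
base circle of $T$ into four arcs. Then $Z$ is a simply connected
$h$--cobordism between two copies of $N\times I$, and it is a product along
the boundary. The relative $h$--cobordism theorem \cite{Smale} extends a
trivialization of $T$ over three of the arcs to a diffeomorphism
$Z\cong N\times I\times I$. Over the fourth arc we now have two product
structures on $T$, which agree at one end and differ by $f^{\pm1}$ at the
other. Comparing them gives $F$ or its inverse.
\end{proof}

Consider smooth functions $g : N\times I\to I$ with $g^{-1}(i)=N\times i$
for $i=0,1$ and with no critical points on the boundary. Call $g$
\emph{ordered} if it is a Morse function with distinct critical values,
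whose critical points have index 2 below the level $\frac12$ and index 3
above it, with none on that level. The next theorem is the one-parameter
form of handle trading. It is stage (1) of section 2; see
\cite[\S2]{GGHKP} for the use of this theory in our dimension.

\begin{theorem}[{\cite[Chapter I and Chapter V, \S3]{HW}}]\label{trading}
Let $N$ be a closed simply connected 4--manifold. Any two functions on
$N\times I$ without critical points are joined by a generic path which
consists of ordered functions except at finitely many times. At each of
these times, either two critical values of the same index cross, or a pair
of critical points of indices 2 and 3 is born or dies at the level
$\frac12$.
\end{theorem}

As usual we take the births to be \emph{elementary}
\cite[Chapter III]{Cerf}. This means that each is supported in an embedded
cylinder $D^4\times[\frac12-\delta,\frac12+\delta]$, where up to rescaling
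it is one fixed model path starting at the height function. A death is a
birth run backwards. The model has a reflection symmetry, so we may take
all the cylinders to be positively oriented.

\begin{proof}[Proof of Theorem \ref{injective}]
We work in $G=\colim_k\Gamma(N\#kS)$. The subgroups $\cA$ and $\cB$ are
compatible with stabilization, and we use the same letters for their images
in $G$, united over all $k$.

Let $g$ be ordered, with $k$ critical points of each index, and choose a
gradient-like vector field. Going up from $N\times0$, the levels of $g$
form a tower of height $k$ with top $V=g^{-1}(\frac12)$. Going down from
$N\times1$, they form a second tower with the same top. Choose triangular
classes $\phi_0,\phi_1 : N\#kS\to V$ from the standard tower to these two,
and put
\[
\Phi(g) = \iota\,\phi_1^{-1}\phi_0 \in G .
\]
Other choices of $\phi_0$ and $\phi_1$ multiply $\Phi(g)$ by $\cU$ on the
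right and by $\iota\cU\iota$ on the left. So they do not change the double
coset $\cB\,\Phi(g)\,\cA$. We follow this double coset along a path as in
Theorem \ref{trading}.

\emph{Deformations.} While $g$ stays ordered, and likewise when the vector
field varies, the circles of both towers move by isotopies. Isotopy
extension carries $\phi_0$ and $\phi_1$ along, and $\Phi$ does not change.

\emph{Crossings.} Suppose that the $i$th and $(i+1)$st critical values of
index 2 cross. The lower towers before and after the crossing differ only
in the order of surgery on two disjoint circles $c,c'\subset N_{i-1}$. In
constructing $\phi_0$, isotope the triangular map
$N\#(i-1)S\to N_{i-1}$ so that it carries $\gamma_i$ to $c$ and
$\gamma_{i+1}$ to $c'$. This is possible by Lemma \ref{circles}, applied
first in $N_{i-1}$ and then in the complement of $c$. Continuing up the
tower, we get a $\phi_0$ which is triangular before the crossing, and such
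that $\phi_0\circ(i\ i{+}1)$ is triangular after it. The double coset is
unchanged. Crossings of index 3 are treated in the same way.

\emph{Births.} Let $V_0$ and $V_1$ be the levels at the bottom and top of
the cylinder, and regard $\phi_0$ and $\phi_1$ as maps to $V_0$ and $V_1$.
Before the birth $\Phi = \iota\phi_1^{-1}\theta\phi_0$, where
$\theta : V_0\to V_1$ is given by the flow. After the birth, the belt
spheres of the two new surgeries meet transversely at one point of $V$. A
neighbourhood of their union is a punctured copy of $S$, in which they are
$a$ and $b$. Write $V=V'\#S$ accordingly. Undoing the two surgeries
identifies each of $V_0$ and $V_1$ with $V'$; let $\kappa:V_0\to V_1$ be
the resulting diffeomorphism. With these identifications $\phi_0\#1$ and
$\phi_1\#\iota_{k+1}$ are triangular for the new towers. So the new value
of $\Phi$ is $(\iota\phi_1^{-1}\kappa\phi_0)\#1$.

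The maps $\kappa$ and $\theta$ agree outside the cylinder, and all choices
inside it can be made once and for all in the model. Hence
$\kappa=\theta\zeta$, where $\zeta$ is a fixed diffeomorphism of $D^4$,
extended by the identity. Any two discs in a connected manifold are
isotopic, and any diffeomorphism is isotopic to one that fixes a given
disc. So $\zeta$ defines a central element of $G$ which is independent of
the disc. Thus each birth multiplies the double coset by $\zeta$, and each
death multiplies it by $\zeta^{-1}$.

Now take the path from the projection $p : N\times I\to I$ to $pF^{-1}$,
with $F$ as in Lemma \ref{pseudo}. At its ends $\Phi(p)=1$ and
$\Phi(pF^{-1})=f$. There are as many births as deaths, so the factors of
$\zeta$ cancel, and $f\in\cB\cA$ in $G$. Hence $f\#1=\beta\alpha$ in
$\Gamma(N\#kS)$ for some $k\geq3$, with $\alpha\in\cA$ and $\beta\in\cB$.
By Proposition \ref{product}, $f\#1=1$.
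\end{proof}

\section{The stable groups $\Gamma_\infty$ and $\Aut_\infty$}
\label{stable-section}

The diffeomorphisms $\tau(x)$ also give surjectivity, by the following
version of the transvection argument of Eichler and Wall.

\begin{proof}[Proof of Theorem \ref{surjective}]
Choose an orthogonal basis $e_1,\dots,e_n$ of $H_2(N)$, where $e_n$ is the
class of a line in $\CP$. Diffeomorphisms of $N\#2S$ realize the following
automorphisms:
\begin{itemize}
\item the reflection in $e_n$, by complex conjugation;
\item all automorphisms of $H_2(S_2)$, by products of $\epsilon_2$ and
$\iota_2$;
\item $E(a_1,x)$ and $E(b_1,x)$ for even $x$ orthogonal to $S_1$, by
$\tau_1(x)$ and $\iota_1\tau_1(x)\iota_1$.
\end{itemize}
We use these to reduce a given automorphism $\alpha$ to the identity. Write
$pa_1+qb_1+ra_2+sb_2$ as the matrix
$\left(\begin{smallmatrix} p & r\\ -s & q\end{smallmatrix}\right)$. The
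above transvections with $x=a_2$ or $b_2$ fix $H_2(N)$ and act on these
matrices by the elementary row and column operations. By the Euclidean
algorithm they can make any such matrix diagonal or antidiagonal.

Suppose that $\alpha$ fixes $e_1,\dots,e_{i-1}$. We work in the orthogonal
complement of these vectors, and put $e=e_i$ and $v=\alpha(e)$. By row and
column operations we may assume that $v$ is orthogonal to $S_1$. The
products of $e$ with even classes form the ideal $d\Z$, where $d=1$ if
$i<n$ and $d=2$ if $i=n$. The same is true of $v$. If $i=n$, it follows
that $v=me+2h$ with $m$ odd and $h\in H_2(S_2)$, and by reflecting in $e_n$
we may assume that $m\equiv1$ modulo 4. In both cases $x=(e-v)/d$ is an
even class. Choose even classes $y,y'$ orthogonal to $S_1$ with
$v\cdot y=-d$ and $e\cdot y'=d$. Using $v\cdot v=e\cdot e$, we compute
\[
v \xrightarrow{\ E(b_1,y)\ } v+db_1 \xrightarrow{\ E(a_1,x)\ } e+db_1
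  \xrightarrow{\ E(b_1,y')\ } e .
\]
So by induction we may assume that $\alpha$ fixes every $e_i$.

Now $\alpha(a_1)$ is a primitive matrix of determinant zero, and row and
column operations take it to $a_1$. After that $\alpha(b_1)=E(a_1,x)b_1$
for some $x\in H_2(S_2)$, so we can make $\alpha$ fix $b_1$ as well. What
remains is an automorphism of $H_2(S_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\widehat X=\CPCPB$, and let $\widehat M_j$ be the closed manifold
obtained by filling in the boundary spheres of $MX^j$. For $j\geq1$ these
manifolds are odd. So Lemma \ref{discs} gives
$\Gamma(MX^j)\cong\Gamma(\widehat M_j)$, and stabilization becomes the map
$g\mapsto g\#1$ to $\Gamma(\widehat M_j\#\widehat X)$.

Surgery on a standard circle with its other framing adds the nontrivial
$S^2$--bundle over $S^2$, which is $\widehat X$. By the connectedness in
Lemma \ref{circles}, $\widehat X\#S\cong\widehat X\#\widehat X$. Hence
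there are diffeomorphisms
\[
\widehat M_j\#kS\#\widehat X \cong \widehat M_{j+k+1}
\]
which are the identity on the summand $\widehat M_j$.

If $f\in\Gamma(\widehat M_j)$ acts trivially on homology, then by Theorem
\ref{injective} it becomes trivial on some $\widehat M_j\#kS$, and so on
$\widehat M_{j+k+1}$. This proves injectivity. For $j\geq2$ we can write
$\widehat M_j=N'\#\CP$ with $Q_{N'}$ odd and indefinite, and therefore
diagonalizable. By Theorem \ref{surjective}, any automorphism of
$Q_{\widehat M_j}$, extended by the identity, is realized on
$\widehat M_j\#2S$, and so on $\widehat M_{j+3}$. This proves surjectivity.

Lastly, $Q_{MX}$ is odd and indefinite. So the union of the lattices
$H_2(MX^j)$ has an orthogonal basis with infinitely many vectors of each of
the squares $+1$ and $-1$, in which each of these lattices with $j\geq1$ is
spanned by a finite subset. The group $\Aut_\infty(Q_M)$ consists of the
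isometries that move only finitely many basis vectors, and this is
$O_{\infty,\infty}(\Z)$.
\end{proof}

\begin{thebibliography}{GGHKP26}

\bibitem[AS19]{AS}
G.~Arone and M.~Szymik, \emph{Spaces of knotted circles and exotic smooth
structures}, arXiv:1909.00978.

\bibitem[Bar65]{Barden}
D.~Barden, \emph{Simply connected five-manifolds}, Ann. of Math. (2)
\textbf{82} (1965), 365--385.

\bibitem[BG19]{BG}
R.~Budney and D.~Gabai, \emph{Knotted 3-balls in $S^4$}, arXiv:1912.09029.

\bibitem[Cer70]{Cerf}
J.~Cerf, \emph{La stratification naturelle des espaces de fonctions
diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie},
Publ. Math. IH\'ES \textbf{39} (1970), 5--173.

\bibitem[Dax72]{Dax}
J.-P.~Dax, \emph{\'Etude homotopique des espaces de plongements}, Ann. Sci.
\'Ecole Norm. Sup. (4) \textbf{5} (1972), 303--377.

\bibitem[Gab20]{Lightbulb}
D.~Gabai, \emph{The 4-dimensional light bulb theorem}, J. Amer. Math. Soc.
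\textbf{33} (2020), 609--652.

\bibitem[Gab22]{Gabai}
D.~Gabai, \emph{3-spheres in the 4-sphere and pseudo-isotopies of
$S^1\times S^3$}, arXiv:2212.02004.

\bibitem[GGHKP26]{GGHKP}
D.~Gabai, D.~Gay, D.~Hartman, V.~Krushkal and M.~Powell,
\emph{Pseudo-isotopies of simply connected 4-manifolds}, Forum Math. Pi
\textbf{14} (2026), e9.

\bibitem[Gay21]{Gay}
D.~Gay, \emph{Diffeomorphisms of the 4-sphere, Cerf theory and Montesinos
twins}, arXiv:2102.12890.

\bibitem[Gia08]{Giansiracusa}
J.~Giansiracusa, \emph{The stable mapping class group of simply connected
4-manifolds}, J. Reine Angew. Math. \textbf{617} (2008), 215--235.

\bibitem[HW73]{HW}
A.~Hatcher and J.~Wagoner, \emph{Pseudo-isotopies of compact manifolds},
Ast\'erisque \textbf{6} (1973).

\bibitem[Kos24]{Kosanovic}
D.~Kosanovi\'c, \emph{On fundamental groups of spaces of framed embeddings
of a circle in a 4-manifold}, arXiv:2407.06923.

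\bibitem[KT24]{KT}
D.~Kosanovi\'c and P.~Teichner, \emph{A new approach to light bulb tricks:
disks in 4-manifolds}, Duke Math. J. \textbf{173} (2024).

\bibitem[Kre79]{Kreck}
M.~Kreck, \emph{Isotopy classes of diffeomorphisms of $(k-1)$-connected
almost-parallelizable $2k$-manifolds}, Algebraic topology, Aarhus 1978,
Lecture Notes in Math. 763, Springer, 1979, 643--663.

\bibitem[Liu26a]{Liu1}
Y.~Liu, \emph{Barbell twists are natural}, arXiv:2608.02801.

\bibitem[Liu26b]{Liu2}
Y.~Liu, \emph{Orthogonal group sections via light bulb systems},
arXiv:2610.27126.

\bibitem[Mil71]{Milnor}
J.~Milnor, \emph{Introduction to algebraic $K$-theory}, Ann. of Math.
Studies 72, Princeton University Press, 1971.

\bibitem[MH73]{MH}
J.~Milnor and D.~Husemoller, \emph{Symmetric bilinear forms}, Springer,
1973.

\bibitem[OP25]{OP}
P.~Orson and M.~Powell, \emph{Mapping class groups of simply connected
4-manifolds with boundary}, J. Differential Geom. \textbf{131} (2025),
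199--275.

\bibitem[Qui86]{Quinn}
F.~Quinn, \emph{Isotopy of 4-manifolds}, J. Differential Geom. \textbf{24}
(1986), 343--372.

\bibitem[Rub98]{Ruberman}
D.~Ruberman, \emph{An obstruction to smooth isotopy in dimension 4}, Math.
Res. Lett. \textbf{5} (1998), 743--758.

\bibitem[Sae02]{Saeki-open}
O.~Saeki, \emph{Open books on 5-dimensional manifolds}, Hiroshima Math. J.
\textbf{32} (2002), 189--205.

\bibitem[Sae06]{Saeki}
O.~Saeki, \emph{Stable mapping class groups of 4-manifolds with boundary},
Trans. Amer. Math. Soc. \textbf{358} (2006), 2091--2104.

\bibitem[Sma62]{Smale}
S.~Smale, \emph{On the structure of manifolds}, Amer. J. Math. \textbf{84}
(1962), 387--399.

\bibitem[Wal64]{Wall}
C.~T.~C.~Wall, \emph{Diffeomorphisms of 4-manifolds}, J. London Math. Soc.
\textbf{39} (1964), 131--140.

\end{thebibliography}

\end{document}
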